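\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oZ}{\overline{\Z}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\emm}{\mathfrak{m}}
\newcommand{\eB}{\mathfrak{B}}
\newcommand{\eX}{\mathfrak{X}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Fh}{\mathcal{F}}
\newcommand{\Jh}{\mathcal{J}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Yh}{\mathcal{Y}}
\newcommand{\hO}{\widehat{\Oh}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hEh}{\widehat{\Eh}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\hs}{{}^{\sigma}\!}

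\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{theoremon}{\medskip\noindent{\bf Theorem}\ \it}{\par\medskip}
\newenvironment{rems}{\medskip\noindent{\bf Remarks}\ }{\par\medskip}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hspace*{\fill}$\Box$\par\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}\ }{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Parallel transport on $p$-adic curves\\ via the Riemann--Zariski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deninger and Werner attached a parallel transport along \'etale paths to every vector bundle on a $p$-adic curve with potentially strongly semistable reduction of degree zero. We give a short proof of their theorem. Such a bundle becomes free on the $p$-adic completion of the Riemann--Zariski space of an algebraic closure of the function field, and the transport is evaluation of global sections. The argument uses neither semistable reduction nor $p$-adic Hodge theory.

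\medskip
\centerline{MSC 14H60, 14H30, 11G20}
\end{abstract}

\section*{Introduction}

A unitary representation of the fundamental group of a compact Riemann surface defines a polystable vector bundle of degree zero, and Narasimhan and Seshadri \cite{NS} showed that all such bundles arise in this way. Deninger and Werner \cite{DW1} found a $p$-adic counterpart of the passage from bundles to representations, in which stability is replaced by a condition on the reduction. The purpose of this note is to prove their theorem in a short and elementary way.

Let $\oZ_p$ and $\eo$ be the valuation rings of $\oQ_p$ and $\C_p$, and let $k$ be their residue field. Let $X$ be a curve over $\oQ_p$; such curves are always smooth, projective and connected. A \emph{model} of $X$ is a proper flat $\oZ_p$-scheme $\eX$ of finite presentation with generic fibre $X$. In characteristic $p$, a bundle on a smooth projective curve is \emph{strongly semistable} if it is semistable and remains so under all iterates of the absolute Frobenius $F$. A vector bundle $\Eh$ on $\eX_\eo$ has \emph{strongly semistable reduction of degree zero} if $\Eh_k$ is strongly semistable of degree zero on the normalization of every irreducible component of $\eX_k$.

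Let $\eB_X$ be the category of vector bundles $E$ on $X_{\C_p}$ which have such a reduction \emph{potentially}. This means that for some finite \'etale morphism of curves $\alpha:Y\to X$, the bundle $\alpha^*E$ is the generic fibre of a bundle $\Eh$ as above on $\Yh_\eo$, for some model $\Yh$ of $Y$. The groupoid $\Pi_1(X)$ has the points $x\in X(\C_p)$ as objects. Its morphisms, the \emph{\'etale paths}, form the profinite sets $\Iso(F_x,F_{x'})$, where $F_x$ is the fibre functor at $x$ on finite \'etale coverings of $X$.

\begin{theoremon}
For every $E$ in $\eB_X$ there is a canonical continuous functor $\rho_E$ from $\Pi_1(X)$ to finite dimensional $\C_p$-vector spaces with $\rho_E(x)=E_x$. In particular $\pi_1(X,x)$ acts continuously on $E_x$. The following properties hold.\\
{\bf a} The construction is functorial in $E$. It commutes with direct sums, tensor products, duals, internal homs and exterior powers.\\
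{\bf b} For every morphism of curves $f:X'\to X$ we have $\rho_{f^*E}=\rho_E\circ f_*$.\\
{\bf c} For every $\sigma\in\mathrm{Gal}(\oQ_p/\Q_p)$ and every \'etale path $\gamma$ we have $\rho_{\hs E}(\sigma_*\gamma)=\sigma\circ\rho_E(\gamma)\circ\sigma^{-1}$.
\end{theoremon}

We also check that these operations preserve the categories $\eB$, and that $\rho_E$ is the functor of \cite{DW1}.

The idea is to pass at the outset to the limit $Z$ of all models of all finite coverings of $X$, ramified or not. No model then has to be improved, and no morphism has to be lifted from characteristic $p$ except an \'etale one.

In the first section we show that the reduction of $Z$ is perfect, that functions modulo $p^n$ on $Z$ are constant, and that $H^1(Z,\Oh/p^n)=0$. The vanishing comes down to the divisibility of the group of points of a Jacobian over an algebraically closed field.

In the second section we deduce that a bundle has strongly semistable reduction of degree zero if and only if it becomes free on the $p$-adic completion of $Z$.

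The third section contains the construction of $\rho_E$. Let $X^+$ be the limit of all finite coverings of $X$. Two points $y,y'$ of $X^+$ determine an \'etale path $[y,y']$ in $X$, and for each global section $s$ of the free bundle above we put
\[
\rho_E([y,y'])\,(s(y))=s(y')\;.
\]
Ramification does no harm. An inertia group fixes a point $y$, and a section is determined by its value at $y$, so inertia fixes all sections.

Let us compare this with earlier proofs. The one in \cite{DW1} uses resolution of surface singularities, semistable reduction for coverings, N\'eron models and a lifting of Frobenius through a projective embedding. It first gives a transport on open subsets of $X$, and these transports are glued by a Seifert--van Kampen theorem. The generalization \cite{DW3} to higher dimensions follows this plan and relies on a refinement of Bhatt's theorem \cite{Bh1}. The closest proof to ours, and the shortest we know, is due to W\"urthen \cite{Wu}. He trivializes the bundle on a profinite \'etale covering, using the pro-\'etale site and Scholze's primitive comparison theorem \cite{Sch}, and hence perfectoid spaces. His method yields more than the theorem above, namely arbitrary dimension and full faithfulness; see also \cite{Xu} and \cite{MW}.

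None of these tools is needed here. Apart from generalities on schemes and coherent cohomology, we quote Zariski's connectedness theorem, two classical facts on Jacobians, Lang's theorem for $\GL_r$, and Grothendieck's lifting of \'etale coverings.

Several ideas are borrowed. The outline (trivialize the reduction, kill the obstructions in $H^1$, evaluate sections) is that of \cite{DW1}. So is the use of multiplication by $p^n$ on a Jacobian, which also occurs in \cite{Fa} and \cite{Bh1}. Removing Frobenius by passing to a limit of coverings is a step in \cite{Wu}. The statement of theorem \ref{coh} is essentially contained in \cite{Bh1}, where semistable curves are used, and \cite{Bh2} has far deeper results of this kind. Lemma \ref{const} is a case of a criterion of Raynaud \cite{Ra}, and the device of raising a section to a power appears in the proof by Gabber and Lodh \cite{GL}. Lemma \ref{LS} is due to Lange and Stuhler \cite{LS} for smooth curves and to \cite{DW1} in general. Absence of monodromy at branch points was proved in \cite{DW2} by topological means and in \cite{MW} with diamonds; for isocrystals, a use of inertia similar to ours occurs in \cite{LZ}. What we add is the direct proof of theorem \ref{coh} and the observation that the single space $Z$ suffices for the whole construction. All the lemmas are proved below.

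\section{The limit of all coverings}

Fix an algebraic closure $\Omega$ of the function field of $X$. By a \emph{surface} we mean a normal integral scheme $S$ of dimension two, proper and flat over $\Z_p$, together with a $\Q_p$-embedding of its function field into $\Omega$. An example is $\mathbb{P}^1_{\Z_p}$, with any transcendental element of $\Omega$ as coordinate. We write $S'\ge S$ if there is a morphism $S'\to S$ compatible with the embeddings. Such a morphism is unique.

\begin{lemma}\label{extend}
Let $S$ be a surface, $P$ a proper $\Z_p$-scheme and $u\in P(\Omega)$. Let $L\subset\Omega$ be a finite extension of the function field of $S$ over which $u$ is defined. Then there is a surface $S'\ge S$ with function field $L$ such that $u$ extends to a morphism $S'\to P$.
\end{lemma}

\begin{proof}
Take the reduced closure of the image of $\spec L$ in $S\times_{\Z_p}P$ and normalize it in $L$. The normalization is finite because $\Z_p$ is excellent.
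\end{proof}

In particular the surfaces form a directed system, and the union of their function fields is $\Omega$. For a surface $S$ we have $H^0(S,\Oh)=\eo_K$, the ring of integers of a finite extension $K$ of $\Q_p$ in $\oQ_p$. The generic fibre of $S$ is a smooth projective geometrically connected curve over $K$. We call $S$ \emph{pointed} if this curve has a $K$-rational point, or equivalently if $S\to\spec\eo_K$ has a section. Extending constants shows that pointed surfaces are cofinal.

Define the locally ringed space
\[
Z=\varprojlim_S S\;.
\]
Its underlying space is the projective limit of the spaces $S$, and its structure sheaf $\Oh$ is the inductive limit of the inverse images of the $\Oh_S$. This is the Riemann--Zariski space of $\Omega$ over $\Z_p$, but we shall not need its description by valuations. Each stalk of $\Oh$ is a union of normal local rings with quotient field $\Omega$, so it is integrally closed in $\Omega$.

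The space $Z$ is spectral, so its cohomology commutes with filtered inductive limits of sheaves. Moreover, for a coherent sheaf $\Fh$ on some surface, with pullbacks $\Fh_S$ and $\Fh_Z$, we have
\begin{equation}\label{limit}
H^i(Z,\Fh_Z)=\varinjlim_S H^i(S,\Fh_S)\;.
\end{equation}
For these general facts see \cite{St}, Tags 0A2Z, 01FF and 0A37.

\begin{theorem}\label{coh}
For every $c\neq0$ in $\oZ_p$ we have
\[
H^0(Z,\Oh/c)=\oZ_p/c\qquad\mbox{and}\qquad H^1(Z,\Oh/c)=0\;.
\]
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{const}
For a pointed surface $S$, the map $\eo_K\to H^0(S,\Oh/p)$ is surjective.
\end{lemma}

\begin{proof}
Let $s$ be a section of $S\to\spec\eo_K$ and let $f\in H^0(S,\Oh/p)$. After subtracting a constant we may assume that $s^*f=0$, and we claim that $f=0$. Represent $f$ by functions $f_i$ on the members $U_i$ of a finite affine open covering. Each irreducible component $\Gamma$ of the special fibre defines a valuation $v_\Gamma$, which we normalize by $v_\Gamma(p)=1$. Put
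\[
\mu=\min\{v_\Gamma(f_i)\mid \Gamma\cap U_i\ne\emptyset\}\;.
\]
If $\mu\ge1$, then $f_i/p$ is regular on $U_i$ by normality, and $f=0$.

Suppose that $\mu=a/b$ with integers $0\le a<b$. By normality $g_i=f_i^b/p^a$ is regular on $U_i$. If $\Gamma$ meets $U_i\cap U_j$, then $v_\Gamma(f_i-f_j)\ge1$, and therefore
\[
v_\Gamma(g_i-g_j)\ge 1+(b-1)\mu-a=1-\mu>0\;.
\]
Hence the $g_i$ glue to a function $g$ on the reduced special fibre. That scheme is proper, and it is connected by Zariski's theorem (\cite{EGA3}, 4.3.2), so its global functions form a field. Now $g\neq0$, because the minimum $\mu$ is attained. But $g$ vanishes at the closed point of $s$, since $s^*g_i\in p^{b-a}\eo_K$ for any $U_i$ containing that point. This is a contradiction.
\end{proof}

\begin{lemma}\label{div}
Let $S$ be a pointed surface and $\eta\in H^1(S,\Oh)[1/p]$. Then the pullback of $\eta$ to some surface $S'\ge S$ lies in the image of $H^1(S',\Oh)$.
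\end{lemma}

\begin{proof}
Let $Y/K$ be the generic fibre of $S$, so that $\eta\in H^1(Y,\Oh)$. Let $\iota:Y\to J$ be the map to the Jacobian given by a rational point. Recall that $\iota^*:H^1(J,\Oh)\to H^1(Y,\Oh)$ is bijective, and that the endomorphism $[m]$ of $J$ acts on $H^1(J,\Oh)$ as multiplication by $m$ (\cite{Se}, Ch.~VII). Write $\eta=\iota^*\xi$. Let $\Jh$ be the closure of $J$ in some projective space over $\eo_K$. For suitable $n$, the class $p^n\xi$ comes from $H^1(\Jh,\Oh)$.

The generic point of $Y$ gives a point $u\in J(\Omega)$. Since $J(\Omega)$ is divisible, we have $u=p^nw$ for some $w\in J(\Omega)$. By lemma \ref{extend}, the point $w$ extends to a morphism $w:S'\to\Jh$ with $S'\ge S$. On the generic fibre of $S'$ the pullback of $\eta$ equals
\[
w^*[p^n]^*\xi=w^*(p^n\xi)\;,
\]
and this class comes from $H^1(S',\Oh)$.
\end{proof}

\begin{proofof}{theorem \ref{coh}}
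By (\ref{limit}) we have $H^0(Z,\Oh)=\oZ_p$. We also have $H^2(Z,\Oh)=0$, since each surface is proper over $\Z_p$ with one-dimensional fibres (\cite{EGA3}, 4.2.2). Put $M=H^1(Z,\Oh)$. Lemma \ref{const} shows that $H^0(Z,\Oh)\to H^0(Z,\Oh/p)$ is surjective, so $M$ has no $p$-torsion. Lemma \ref{div} shows that $M\to M[1/p]$ is surjective. Hence $p$ acts bijectively on $M$, and so does $c$, which divides a power of $p$. Now take the cohomology sequence of $0\to\Oh\xrightarrow{c}\Oh\to\Oh/c\to0$.
\end{proofof}

Let $\emm$ be the maximal ideal of $\oZ_p$. For $0\ne c\in\emm$, the sheaf $\Oh/c$ is supported on the closed subset of $Z$ where $p$ vanishes. We equip this subset with two sheaves of rings. With $\Oh/\emm\Oh$ we call it $Z_k$, and with $\hO=\varprojlim\Oh/p^n$ we call it $\hZ$. Theorem \ref{coh} gives $H^0(\hZ,\hO)=\eo$.

\begin{lemma}\label{perfect}
The absolute Frobenius is an automorphism of the ringed space $Z_k$. In particular $Z_k$ is reduced.
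\end{lemma}

\begin{proof}
Let $A$ be a stalk of $\Oh$. It is integrally closed in $\Omega$, so each of its elements has a $p$-th root in $A$. For the same reason, $f^p\in cA$ with $c\in\emm$ implies $f\in c^{1/p}A\subset\emm A$.
\end{proof}

Finally we relate $Z$ to models. Let $Y$ be a curve over $\oQ_p$ whose function field is a subfield of $\Omega$, and let $\Yh$ be a model of $Y$. It descends to some $\eo_K$, so lemma \ref{extend} provides a canonical morphism $Z\to\Yh$. Since $\oZ_p/p^n=\eo/p^n$, we can reduce modulo $p^n$ and pass to the limit to obtain a morphism of ringed spaces
\[
\nu:\hZ\longrightarrow\Yh_\eo\;.
\]
These morphisms are compatible with domination of models. Any finitely many such models are dominated by a model of any curve whose function field contains theirs. To see this, descend all data to some $\eo_K$, apply lemma \ref{extend}, and extend scalars to $\oZ_p$. Note that $Z$ does not change if $X$ is replaced by $Y$.

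\section{Vector bundles with strongly semistable reduction}

For a vector bundle $\Eh$ on $\eX_\eo$ put $\hEh=\nu^*\Eh$. For $0\neq c\in\emm$ let $\Eh/c$ be the locally free $\Oh/c$-module $\hEh\otimes_{\hO}\Oh/c$. Since $\Eh$ is locally free, $\hEh$ is the projective limit of the sheaves $\Eh/c^n$.

\begin{theorem}\label{free}
For a vector bundle $\Eh$ on $\eX_\eo$ the following are equivalent:\\
a) $\Eh$ has strongly semistable reduction of degree zero.\\
b) The pullback of $\Eh_k$ to $Z_k$ is free.\\
c) The $\hO$-module $\hEh$ is free.
\end{theorem}

We need the following form of the theorem of Lange and Stuhler.

\begin{lemma}\label{LS}
Let $C$ be a reduced proper scheme of pure dimension one over a finite field, with normalization $\lambda:\tC\to C$. Let $V$ be a vector bundle of rank $r$ on $C$ such that $\lambda^*V$ is strongly semistable of degree zero on each component. Then for some $a\ge0$, the bundle $F^{a*}V$ becomes trivial on a finite \'etale covering of $C$.
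\end{lemma}

\begin{proof}
We first show that, up to isomorphism, there are only finitely many bundles $W$ of rank $r$ on $C$ such that $\lambda^*W$ is semistable of degree zero on each component. Let $D\subset\tC$ consist of one closed point on each component. Fix a line bundle $L$ on $\tC$ such that $L(-D)\otimes\omega^{-1}$ has positive degree on each component, where $\omega$ is the canonical bundle.

The group $H^1(\tC,\lambda^*W^\vee\otimes L(-D))$ is dual to $\Hom(L(-D)\otimes\omega^{-1},\lambda^*W)$, which vanishes by semistability. Hence $\lambda^*W^\vee\otimes L$ has $r$ global sections which form a basis at the points of $D$. They give injections
\[
W\hookrightarrow\lambda_*\lambda^*W\hookrightarrow\lambda_*L^{\oplus r}\;.
\]
Over the ground field, the cokernel of the composition has dimension $d=r\dim(\lambda_*\Oh/\Oh)+r\deg L$, independently of $W$. It is therefore killed by the product $I$ of the $d$-th powers of the ideals of the finitely many closed points of degree at most $d$. Since $\lambda_*L^{\oplus r}/I\lambda_*L^{\oplus r}$ is a finite module, there are only finitely many $W$.

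Applying this to the Frobenius pullbacks of $V$, we find $a\ge 0$ and $b\ge1$ such that $W=F^{a*}V$ admits an isomorphism $\varphi:F^{b*}W\to W$. Consider the $C$-scheme of bases $e$ of $W$ with $\varphi(F^{b*}e)=e$. Locally $\varphi$ is given by a matrix $A$, and this scheme is the pullback along $A$ of the Lang map $g\mapsto g\cdot F^b(g)^{-1}$ of $\GL_r$. The Lang map is finite, \'etale and surjective \cite{La}. We thus obtain a finite \'etale covering of $C$ on which $W$ has a basis.
\end{proof}

\begin{proofof}{theorem \ref{free}}
\emph{a) implies b).} Descend $\eX$ to a scheme $\eX_0$ over some $\eo_K$, and $\Eh_k$ to a bundle on the special fibre of $\eX_0$. Let $V$ be the restriction of this bundle to the reduced special fibre $C$. It satisfies the hypothesis of lemma \ref{LS}, because a nonzero degree or a destabilizing subbundle would persist over $k$. So some $F^{a*}V$ becomes trivial on a finite \'etale covering $C'\to C$.

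As $\eX_0$ is proper over the complete ring $\eo_K$, every finite \'etale covering of $C$ lifts to one of $\eX_0$ (\cite{SGA1}, I 8.3 and IX 1.10). Let $\eX'\to\eX_0$ lift $C'$. The generic $\Omega$-point of $\eX_0$ lifts to $\eX'$, so $Z\to\eX_0$ factors through $\eX'$ by lemma \ref{extend}. Since $Z_k$ is reduced, $Z_k\to C$ factors through $C'$. Hence the pullback of $V$ to $Z_k$ becomes free after applying $F^{a*}$. By lemma \ref{perfect} it is itself free.

\emph{b) implies c).} The pullback of $\Eh_k$ to $Z_k$ is the inductive limit of the sheaves $\Eh/c$ for $0\ne c\in\emm$. A basis therefore lifts to global sections of some $\Eh/c$. These form a basis, because $\emm/c$ is a nil ideal. Theorem \ref{coh} now gives $H^1(Z,\Eh/c)=0$. By the exact sequences
\[
0\longrightarrow\Eh/c\xrightarrow{\;c^n\;}\Eh/c^{n+1}\longrightarrow\Eh/c^n\longrightarrow0
\]
the basis lifts successively to global sections of all $\Eh/c^n$. At each stage they again form a basis, and in the limit we get a basis of $\hEh$.

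\emph{c) implies a).} The reduction of $\Eh$ modulo $p$ descends to $\eX_0\otimes\eo_K/p$ for suitable $K$ and $\eX_0$. By (\ref{limit}), a trivialization of $\Eh/p$ and its inverse are defined on some surface $S$ mapping to $\eX_0$. The map $S\to\eX_0$ is proper and dominant, hence surjective. So each component of $\eX_k$ is dominated by a curve in $S\otimes_{\eo_K}k$. On the normalization of this component, $\Eh_k$ and all its Frobenius pullbacks are therefore trivialized by a finite covering. This forces them to be semistable of degree zero.
\end{proofof}

\begin{cor}\label{closed}
The categories $\eB_X$ are stable under direct sums, tensor products, duals, internal homs, exterior powers, pullbacks and Galois conjugation.
\end{cor}

\begin{proof}
Let $E_1,E_2$ be in $\eB_X$, with coverings $Y_i$, models $\Yh_i$ and bundles $\Eh_i$ as in the definition. Embed the function fields of the $Y_i$ into $\Omega$ over that of $X$. Their compositum defines a curve which is \'etale over $X$, and some model of it dominates both $\Yh_i$. Pullback to this model does not change $\hEh_i$, and condition c) is stable under the operations of linear algebra.

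For a nonconstant map $X'\to X$ we argue in the same way with the compositum of $Y_1$ and $X'$, which is \'etale over $X'$. The pullback along a constant map is a trivial bundle. Stability under conjugation is clear from the definition.
\end{proof}

\section{\'Etale parallel transport for vector bundles in $\eB_X$}

Let $X^+$ be the normalization of $X$ in $\Omega$. It is the limit of the generic fibres of all surfaces. The profinite group $G=\Aut(X^+/X)$ is the absolute Galois group of the function field of $X$. It permutes the surfaces and hence acts on $\hZ$. By a \emph{point} of $X^+$ we mean a $\C_p$-valued point over $\oQ_p$. The points above a given $x\in X(\C_p)$ form one $G$-orbit.

We begin by describing \'etale paths. For a finite \'etale covering $W\to X$ put $V(W)=\Mor_X(X^+,W)$. The scheme $X^+$ is connected and splits $W$. So for each point $y$ above $x$, evaluation is a bijection $y^*:V(W)\to F_x(W)$. Two points $y,y'$ above $x,x'$ thus define an \'etale path
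\[
[y,y']=y'^*\circ(y^*)^{-1}\in\Iso(F_x,F_{x'})\;.
\]
The group $G$ acts on $V(W)$ by pullback, and $(gy)^*=y^*\circ g^*$. Let $N\subset G$ be the subgroup which acts trivially on every $V(W)$.

\begin{lemma}\label{paths}
{\bf a} For fixed $y,y'$, the map $g\mapsto[y,gy']$ induces a homeomorphism $G/N\to\Iso(F_x,F_{x'})$.\\
{\bf b} $N$ is the smallest closed subgroup of $G$ which contains the stabilizers $G_z$ of all $z\in X^+(\oQ_p)$.
\end{lemma}

\begin{proof}
{\bf a} The functor $V$ is the fibre functor at $\spec\Omega\to X$. Its automorphisms are given by $G/N$, the Galois group of the maximal subextension of $\Omega$ unramified over $X$ (\cite{SGA1}, V 8.2). Now use $[y,gy']=y'^*\circ g^*\circ(y^*)^{-1}$.

{\bf b} An open subgroup $H\subset G$ corresponds to a curve $Y\to X$, whose ramification index at the image of $z$ is $[G_z:G_z\cap H]$. So $H$ contains all $G_z$ if and only if $Y\to X$ is \'etale, that is, if and only if $H\supset N$. A closed subgroup is the intersection of the open subgroups containing it.
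\end{proof}

We now do the same with a vector bundle $E$ on $X_{\C_p}$ in place of $W$. Choose a model $\eX$, let $j:X_{\C_p}\to\eX_\eo$ be the inclusion, and put
\[
\hE=\nu^*j_*E\qquad\mbox{and}\qquad V(E)=H^0(\hZ,\hE)\;.
\]
Since $j$ is affine, $j_*$ commutes with pullback to a dominating model. Hence $\hE$ is independent of $\eX$, and it does not change if $E$ is pulled back to a finite covering of $X$ with function field in $\Omega$. As $\nu\circ g=\nu$ for $g\in G$, the group $G$ acts $\C_p$-linearly on $V(E)$ by pullback.

By properness, a point $y$ of $X^+$ above $x$ extends to compatible $\eo$-valued points of all surfaces. It thus defines a morphism $\mathrm{Spf}\,\eo\to\hZ$, along which $\hE$ pulls back to $E_x$. We obtain a $\C_p$-linear evaluation map
\[
y^*:V(E)\longrightarrow E_x\;,\qquad s\longmapsto s(y)\;,
\]
and again $(gy)^*=y^*\circ g^*$.

\begin{prop}\label{eval}
Let $E$ be in $\eB_X$. Then $y^*:V(E)\to E_x$ is an isomorphism for every point $y$. The action of $G$ on $V(E)$ is continuous, and $N$ acts trivially.
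\end{prop}

\begin{proof}
Choose $Y$, $\Yh$ and $\Eh$ as in the definition of $\eB_X$, and embed the function field of $Y$ into $\Omega$ over that of $X$. Then $\hE=\hEh[1/p]$, so $V(E)=T[1/p]$ with $T=H^0(\hZ,\hEh)$. By theorem \ref{free} the $\hO$-module $\hEh$ has a basis. Since $H^0(\hZ,\hO)=\eo$, this is also an $\eo$-basis of $T$. Its pullback along $y$ is a basis of $E_x$, which proves the first assertion.

The open subgroup $\Aut(X^+/Y)$ of $G$ preserves the lattice $T$. By theorem \ref{coh} we have $T/p^n=H^0(Z,\Eh/p^n)$. By (\ref{limit}) a basis of this module is defined on some surface $S$, so it is fixed by the open subgroup which also fixes the function field of $S$. Hence the action is continuous.

If $g$ fixes a point $z$, then $z^*\circ g^*=z^*$. Since $z^*$ is injective, $g$ acts trivially on $V(E)$. The kernel of the action is closed, so it contains $N$ by lemma \ref{paths} {\bf b}.
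\end{proof}

\begin{proofof}{the theorem}
Let $E$ be in $\eB_X$. Every \'etale path is of the form $[y,y']$, and we set $\rho_E([y,y'])=y'^*\circ(y^*)^{-1}:E_x\to E_{x'}$. In other words,
\begin{equation}\label{def}
\rho_E([y,y'])\,(s(y))=s(y')\qquad\mbox{for all } s\in V(E)\;.
\end{equation}
To see that this is well defined, suppose that $[y,y']=[z,z']$. Replacing $(z,z')$ by $(gz,gz')$ changes neither the path nor the map $z'^*\circ(z^*)^{-1}$ on fibres of $E$. So we may assume that $z=y$. Then $z'=gy'$ with $g\in N$ by lemma \ref{paths} {\bf a}, and $z'^*=y'^*$ on $V(E)$ by proposition \ref{eval}.

By lemma \ref{paths} {\bf a}, two composable paths can be written as $[y,y']$ and $[y',y'']$. Their composite is $[y,y'']$, so (\ref{def}) shows that $\rho_E$ is a functor. It is continuous because $\rho_E([y,gy'])=y'^*\circ g^*\circ(y^*)^{-1}$ depends continuously on $g$. It does not depend on $\Omega$, since an isomorphism between two algebraic closures carries one construction into the other.

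It remains to check the compatibilities. All the bundles which occur lie in $\eB$ by corollary \ref{closed}.

{\bf a} A morphism $E\to E'$ induces a map $V(E)\to V(E')$ which commutes with evaluation. By (\ref{def}) the morphism commutes with transport. This gives functoriality, and with it the assertion for direct sums. Sections $s\in V(E)$ and $s'\in V(E')$ yield a section $s\otimes s'\in V(E\otimes E')$ with values $s(y)\otimes s'(y)$, whence $\rho_{E\otimes E'}=\rho_E\otimes\rho_{E'}$. Constant sections show that the transport on a trivial bundle is the identity. Functoriality for the pairing $E\otimes E^\vee\to\Oh$ now settles duals, and hence internal homs. Exterior powers are quotients of tensor powers.

{\bf b} If $f$ is constant, then $f^*E$ is trivial and $f_*$ sends every path to an identity, so both sides are trivial. Otherwise embed the function field of $X'$ into $\Omega$ over that of $X$. The two curves then have the same $X^+$ and the same $\hZ$. We have $V(f^*E)=V(E)$ and $V(W\times_XX')=V(W)$, compatibly with evaluation. The second equality shows that $f_*[y,y']=[y,y']$. The first, together with (\ref{def}), gives the assertion.

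{\bf c} Extend $\sigma$ to $\C_p$ by continuity. The conjugate $\hs X=X\otimes_{\oQ_p,\sigma}\oQ_p$ is isomorphic to $X$ as a $\Q_p$-scheme, and the surfaces were defined over $\Z_p$. So we may use the same $X^+$ and $\hZ$ for both curves; only the scalars are twisted by $\sigma$. A point $y$ for $X$ becomes the point $\hs y=y\circ\spec\sigma$ for $\hs X$, and $\sigma_*[y,y']=[\hs y,\hs y']$. A section $s\in V(E)$ becomes a section $\hs s\in V(\hs E)$ with $\hs s(\hs y)=\sigma(s(y))$, where $\sigma:E_x\to(\hs E)_{\hs x}$ is the canonical semilinear bijection. Now apply (\ref{def}).
\end{proofof}

\begin{prop}
The functor $\rho_E$ agrees with the one defined in \cite{DW1}, \S\,3.
\end{prop}

\begin{proof}
First let $E$ be the generic fibre of a bundle $\Eh$ on $\eX_\eo$ with strongly semistable reduction of degree zero. In \cite{DW1} the transport is determined by its restrictions to certain open sets $U$ covering $X$. Modulo $p^n$ it is defined there as follows. One takes a morphism of models $\Yh\to\eX$, finite \'etale over $U$, such that modulo $p^n$ the pullback of $\Eh$ is trivial and all global functions on $\Yh$ are constant. For a path $\gamma$ in $U$, one evaluates the global sections of this trivial bundle at a point of $Y$ and at its image under $\gamma$.

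Lemma \ref{paths} {\bf a} and its proof apply to $U$ as well, with a smaller group $N$. So $\gamma=[y,y']$ as a path in $U$, and the two points of $Y$ may be taken to be the images of $y$ and $y'$. The sections in question pull back to $H^0(Z,\Eh/p^n)=T/p^n$. Hence this definition is (\ref{def}) modulo $p^n$.

For general $E$, both functors satisfy $\rho_{\alpha^*E}=\rho_E\circ\alpha_*$. This determines $\rho_E$, since paths lift along the \'etale covering $\alpha$.
\end{proof}

\begin{rems}
{\bf a} Since $\rho_E(x)=E_x$, the functor $E\mapsto\rho_E$ is exact. A morphism in $\eB_X$ which vanishes on one fibre vanishes on all fibres by transport, so each functor $E\mapsto E_x$ is faithful.\\
{\bf b} Proposition \ref{eval} does not use that $\alpha$ is \'etale. The proof of the theorem therefore applies unchanged if ramified coverings $\alpha$ are allowed in the definition of $\eB_X$. This recovers the parallel transport for such bundles constructed in \cite{DW2}.
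\end{rems}

\end{document}
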